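\documentclass[11pt]{amsart}

\usepackage{amssymb,fullpage}
\usepackage[all]{xy}

\title{Why do dg-categories form a homotopy 2-category?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rhom}{\mathbf{Rhom}}
\newcommand{\triv}{\mathbf{triv}}
\newcommand{\full}{\mathbf{full}}
\newcommand{\Coch}{\mathbf{Coch}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\BAR}{Bar}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\begin{abstract}
We give a short proof of Tamarkin's theorem that dg-categories form a
homotopy 2-category: the natural operations on derived transformations
which restrict to a multiple of the strict composition form a
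contractible 2-operad.
\end{abstract}

\maketitle

\section{Introduction}

Dg-categories, dg-functors and the complexes $\hom(F,G)$ of natural
transformations form a strict 2-category: every pasting diagram of
transformations has a unique composite. For homotopy theory one replaces
$\hom(F,G)$ by a larger complex $\Rhom(F,G)$ of Hochschild cochains, and
then the composite is no longer unique. For example, two derived
transformations placed side by side can be composed in two obvious ways,
which agree only up to homotopy.

Tamarkin \cite{T} proved that all these composites can be organized into
an action of a contractible 2-operad in the sense of Batanin \cite{Ba1}.
He constructs a colored 2-operad from total orders on disjoint unions of
ordinals, defines its composition and its action on cochains, and
totalizes. Contractibility is obtained by identifying certain
poly-simplicial realizations with products of simplices. Batanin and Markl
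\cite{BM2} developed this construction in the setting of duoidal
categories.

A second proof is due to Shoikhet. His operad is built from the twisted
tensor product of dg-categories \cite{S1}, and he showed in \cite{S3} that
its contractibility follows quickly from the acyclicity of the bar
resolution. In this approach most of the work goes into the operad
structure and the action. These come from a skew monoidal structure, a
twisted composition, and the compatibility of the two \cite{S2}, or else
from an explicit whiskering map into Tamarkin's operad \cite{S4}.

In the proof given here no composition law and no action have to be
constructed. We take
\begin{quote}
\emph{all natural operations on derived transformations whose restriction
to strict transformations is a scalar multiple of the strict composition.}
\end{quote}
Such operations are closed under substitution, and they act on $\Rhom$ by
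definition. What remains is to show that the strict composition extends to
a natural operation, and that the natural operations vanishing on strict
transformations form an acyclic complex. By a Yoneda argument, both
statements reduce to the standard contraction of the bar resolution. We
never list the operations, and there are no signs or coherence diagrams to
check. The proof works over any commutative ring. The price is that our
operad is large and has no explicit basis. It does give the same homotopy
2-category as Tamarkin's; see Sec.~\ref{compare}.

Several ingredients are borrowed. The categories of Sec.~\ref{column} are
Shoikhet's twisted tensor products with an interval, with coefficients
added, and Lemma~\ref{retract} is a functorial form of his computation in
\cite{S3}. This is the closest earlier work. The operad of all natural
operations on the Hochschild complex of an algebra, for a different notion
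of naturality, was determined by Batanin and Markl \cite{BM1}; they deduce
its homotopy type from that of a known combinatorial operad. Our notion of
naturality is known as strong dinaturality \cite{PR}, and a Yoneda lemma
for it appears in \cite{U}. Testing natural operations on a universal
example is the method of acyclic models; for higher operads it is used in
the construction of the fundamental $\omega$-groupoid \cite{Ba1},
\cite[Sec.~9.2]{L}. The contribution of this paper is the displayed
definition, together with the observation that contractibility can be
proved without computing the operad.

Sections \ref{conv}--\ref{operads} recall the definitions and state the
theorem. The whole proof is in Sec.~\ref{proof}. In the last section we
specialize to the Hochschild complex of a single category.

\section{Conventions}\label{conv}

We fix a commutative ring $k$. Complexes are unbounded complexes of
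$k$-modules, and the Koszul sign rule is in force. Elements and linear
maps are homogeneous; a \emph{chain map} is closed and of degree $0$.
Functors between dg-categories are dg-functors.

All dg-categories are small, that is, they lie in a fixed universe. (In
place of a universe one may take a sufficiently high limit stage of the
cumulative hierarchy, since we only need closure under the constructions
below.)

We write $A(x,y)$ for the complex of arrows from $x$ to $y$ in $A$. An
$A$-bimodule is a family of complexes $M(x,y)$ on which $A$ acts by
post-composition on the left and by pre-composition on the right. Tensor
products of such families include a direct sum over the intermediate
objects.

\section{Strict and derived natural transformations}

\subsection{The bar resolution}
Let $\bar A$ be the quotient of $A$ by the multiples of the identity
arrows, and let
$$
\BAR A=\bigoplus_{p\ge0}A\otimes\bar A[1]^{\otimes p}\otimes A,
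\qquad \eps:\BAR A\to A,
$$
be the normalized bar resolution. A functor $u:A\to A'$ induces maps
$\BAR A(x,y)\to\BAR A'(ux,uy)$, again denoted by $u$. We use two standard
properties, both visible from the formula for the bar differential.

\smallskip
(B1) As a graded bimodule, $\BAR A$ is free on
$\bigoplus_p\bar A[1]^{\otimes p}$. The differential of a word
$[a_1|\cdots|a_p]$ is its differential in $\bar A[1]^{\otimes p}$ plus an
element of $A\otimes\bar A[1]^{\otimes(p-1)}\otimes A$ (zero if $p=0$).

\smallskip
(B2) The chain map $s(a)=1[\;]a$ and the homotopy
$h(a_0[a_1|\cdots|a_p]a)=1[a_0|a_1|\cdots|a_p]a$ are right $A$-linear and
satisfy
$$
\eps s=1,\qquad 1-s\eps=dh+hd.
$$
The maps $\eps,s,h$ commute with all functors.

\subsection{The complexes $\hom$ and $\Rhom$}
A \emph{globe} is a pair of functors $F,G:A\to B$. It defines an
$A$-bimodule $B_{F,G}(x,y)=B(Fx,Gy)$ and two complexes of bimodule maps,
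\begin{equation}\label{homs}
\hom(F,G)=\hom_{A\text{-}A}(A,B_{F,G}),\qquad
\Rhom(F,G)=\hom_{A\text{-}A}(\BAR A,B_{F,G}).
\end{equation}
The surjection $\eps$ makes the first a subcomplex of the second, and we
call its elements \emph{strict}. A strict $\phi$ is a natural
transformation in the usual sense, with components $\phi_x=\phi(\id_x)$.

By (B1), $\Rhom(F,G)$ is the normalized Hochschild cochain complex, that
is, the total complex of the co-simplicial complex of \cite{T}. For the
non-normalized version, replace $\bar A$ by $A$ throughout; nothing else
changes.

\section{Pasting diagrams}

We recall the combinatorics needed to state the theorem, following
\cite{T}.

\subsection{2-ordinals and diagrams}
A \emph{2-ordinal} is a sequence $\U=(m_1,\dots,m_n)$ of non-negative
integers, $n\ge0$. A \emph{$\U$-diagram} $D$ consists of dg-categories
$D_0,\dots,D_n$ and functors
$$
F_{ij}:D_{i-1}\to D_i,\qquad 1\le i\le n,\quad 0\le j\le m_i .
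$$
For $\U=(2,0,1)$ the picture is
$$
\xymatrix@C=4pc{
D_0\ar@/^1.8pc/[r]^{F_{12}}\ar[r]^{F_{11}}\ar@/_1.8pc/[r]^{F_{10}}&
D_1\ar[r]^{F_{20}}&
D_2\ar@/^1pc/[r]^{F_{31}}\ar@/_1pc/[r]_{F_{30}}&D_3 .}
$$
The \emph{cells} of $\U$ are the pairs $f=(i,j)$ with $1\le j\le m_i$. A
diagram has a globe $D|f=(F_{i,j-1},F_{ij})$ for each cell, and a boundary
globe
$$
\partial D=(F_{n0}\cdots F_{10},\;F_{nm_n}\cdots F_{1m_1}).
$$
For $n=0$ the boundary is $(\Id,\Id)$.

\subsection{Maps of 2-ordinals}
Let $[\U]$ be the 2-category with objects $0,\dots,n$ in which the arrows
from $a$ to $b$, for $a\le b$, form the poset of paths
$\prod_{a<i\le b}\{0<\dots<m_i\}$. A $\U$-diagram is then a functor on
the underlying category of $[\U]$. A \emph{map} $P:\U\to\U'$ is a
2-functor $[\U']\to[\U]$ which preserves the first and the last object,
and the least and the greatest element of each poset of paths.

A cell $g$ of $\U'$ is sent to a pair of paths in $\U$, and the part of
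the picture between them is a 2-ordinal $P^{-1}g$. Each cell of $\U$ lies
in exactly one $P^{-1}g$. By pre-composition, a $\U$-diagram $D$ gives a
$\U'$-diagram $P_*D$ and $P^{-1}g$-diagrams $D|P^{-1}g$, with
$$
(P_*D)|g=\partial(D|P^{-1}g),\qquad \partial(P_*D)=\partial D .
$$

\section{2-operads and the main theorem}\label{operads}

\subsection{2-operads and their algebras}
A \emph{2-operad} $\O$ consists of complexes $\O(\U)$ and chain maps
$$
\O(\U')\otimes\bigotimes_g\O(P^{-1}g)\to\O(\U),
$$
one for each $P:\U\to\U'$, which are associative with respect to the
composition of maps of 2-ordinals. The 2-operad $\triv$ has
$\triv(\U)=k$, with compositions given by multiplication. A
\emph{contractible} 2-operad is a 2-operad $\O$ with a quasi-isomorphism
of 2-operads $\O\to\triv$.

Let $\C$ be a subcategory of the category of dg-categories, and let $K$
assign a complex to each globe in $\C$. The complexes
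$$
\full_K(\U)=\prod_{D}\hom_k\Big(\bigotimes_fK(D|f),\,K(\partial D)\Big),
$$
where $D$ runs over the $\U$-diagrams in $\C$, form a 2-operad under
substitution:
\begin{equation}\label{subst}
\big(\theta\circ(\theta^g)_g\big)_D
=\theta_{P_*D}\circ\bigotimes_g\theta^g_{D|P^{-1}g}.
\end{equation}
An \emph{$\O$-algebra} structure on $K$ is a map of 2-operads
$\O\to\full_K$.

Let $\mu_\U\in\full_{\hom}(\U)$ be the usual pasting of natural
transformations. Since these form a strict 2-category, $1\mapsto\mu_\U$ is
a $\triv$-algebra structure on $\hom$.

\subsection{Main theorem}

\begin{Theorem}[Tamarkin \cite{T}]\label{main}
There is a contractible 2-operad $\O$ such that, for every small
subcategory $\C$ of the category of dg-categories, $\hom$ and $\Rhom$ are
$\O$-algebras with the following properties:

1) the inclusion $\hom\to\Rhom$ respects the action of $\O$;

2) $\O$ acts on $\hom$ through $\O\to\triv$ and the strict compositions
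$\mu_\U$.
\end{Theorem}

\section{A 2-operad of natural operations on $\Rhom$}\label{proof}

Throughout this section $K$ stands for either $\hom$ or $\Rhom$.

\subsection{Construction of $\O$}

\subsubsection{Related transformations}
A \emph{morphism} of $\U$-diagrams $u:D\to D'$ is a family of functors
$u_i:D_i\to D'_i$ with $u_iF_{ij}=F'_{ij}u_{i-1}$. It induces morphisms of
globes $D|f\to D'|f$ and $\partial D\to\partial D'$.

A morphism of globes $(u_0,u_1):(F,G)\to(F',G')$ does not give a map from
$\Rhom(F,G)$ to $\Rhom(F',G')$, but it gives a relation. For elements
$\phi,\phi'$ of these complexes of the same degree, write
$$
\phi\sim\phi'\ \text{ along }u\qquad\text{if}\qquad
u_1\circ\phi=\phi'\circ u_0 .
$$
For strict transformations this means that $u_1(\phi_x)=\phi'_{u_0x}$ for
all $x$. The related pairs form a subcomplex of $K(F,G)\oplus K(F',G')$.
If $\phi\sim\phi'$ along $u$ and $\phi'\sim\phi''$ along $u'$, then
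$\phi\sim\phi''$ along $u'u$.

\subsubsection{Natural operations}
Consider a family of linear maps of a common degree
$$
\theta_D:\bigotimes_fK(D|f)\to\Rhom(\partial D),
$$
indexed by all $\U$-diagrams of dg-categories. Call it a \emph{natural
operation} if, along every morphism $D\to D'$,
$$
\phi_f\sim\phi'_f\ \text{ for all }f\quad\Longrightarrow\quad
\theta_D(\otimes_f\phi_f)\sim\theta_{D'}(\otimes_f\phi'_f).
$$
Since related pairs form a subcomplex, the natural operations form a
complex $\N_K(\U)$. Note that the values lie in $\Rhom$ for both choices
of $K$. Restriction to strict arguments is therefore a chain map
$$
\rho:\N_{\Rhom}(\U)\to\N_{\hom}(\U).
$$
The strict composition is obtained by taking components, applying the
functors $F_{ij}$ and composing arrows. A morphism of diagrams respects
each of these steps, so $\mu_\U$ is a cocycle of degree $0$ in
$\N_{\hom}(\U)$. Define
\begin{equation}\label{defO}
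\O(\U)=\{(\theta,\lambda)\in\N_{\Rhom}(\U)\oplus k\ :\
\rho(\theta)=\lambda\mu_\U\}.
\end{equation}

\subsubsection{The operad structure and the action}\label{action}
A morphism $D\to D'$ induces morphisms $D|P^{-1}g\to D'|P^{-1}g$ and
$P_*D\to P_*D'$. Hence a substitution (\ref{subst}) of natural operations
is natural. If $\theta$ and the $\theta^g$ restrict to $\lambda\mu_{\U'}$
and $\lambda_g\mu_{P^{-1}g}$, then their substitution restricts to
$\lambda\prod_g\lambda_g\cdot\mu_\U$. Thus $\O$ is a 2-operad; it even has
a unit, $(\id,1)\in\O((1))$.

The projection to $\lambda$ is a map of 2-operads $\O\to\triv$, and we let
$\O$ act on $\hom$ through it. The projection to $\theta$, evaluated on
the diagrams in $\C$, is an action on $\Rhom$. Property 2) of the Theorem
holds by definition, and property 1) is the equation in (\ref{defO}).

\subsection{Contractibility of $\O$}
Fix $\U$. The kernel of $\O(\U)\to k$ is $\ker\rho$, and this map is onto
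if $\rho$ is. So the Theorem follows from the next statement.

\begin{Proposition}\label{key}
The map $\rho$ is surjective and its kernel is acyclic.
\end{Proposition}

We will identify $\rho$ with a map of Hochschild complexes induced by a
map of coefficients, and contract the kernel of the latter using (B2).

\subsubsection{The universal diagram}\label{column}
For a dg-category $B$, let $E=B$ if $K=\hom$ and $E=\BAR B$ if $K=\Rhom$.
Given complexes $V_1,\dots,V_m$, let $B\langle V_1,\dots,V_m\rangle$ be
the dg-category with objects $(x,j)$, where $x\in B$ and $0\le j\le m$, in
which the complex of arrows from $(x,j)$ to $(y,l)$ is
\begin{equation}\label{arrows}
V_l\otimes\dots\otimes V_{j+1}\otimes E^{\otimes_B(l-j)}(x,y)
\end{equation}
for $j\le l$, and zero for $j>l$. Here $E^{\otimes_B0}=B$, and composition
is concatenation. There are functors $I_j:x\mapsto(x,j)$ from $B$ to this
category, and chain maps
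$$
\iota_j:V_j\to K(I_{j-1},I_j),\qquad \iota_j(v)(b)=v\otimes b
\quad(b\in E).
$$
This category is the tensor algebra, over $m+1$ disjoint copies of $B$, of
the bimodules $V_j\otimes E$ joining consecutive copies. By (\ref{homs}),
a functor $e$ out of it is therefore the same thing as a choice of
functors $F_j=eI_j$ and of chain maps $e\circ\iota_j:V_j\to
K(F_{j-1},F_j)$.

A \emph{pair} $X=(A,V)$ will mean a dg-category $A$ together with
complexes $V_f$ indexed by the cells of $\U$. A morphism of pairs
$(t,\alpha):X\to X'$ consists of a functor $t:A\to A'$ and chain maps
$\alpha_f:V_f\to V'_f$. Put $V^\otimes=\bigotimes_fV_f$, and write
$\alpha$ also for $\bigotimes_f\alpha_f$. Define a $\U$-diagram $T=T^K(X)$
by
$$
T_0=A,\qquad T_i=T_{i-1}\langle V_{i1},\dots,V_{im_i}\rangle,
$$
with the functors $I_j$ in each column. It comes with chain maps
$\iota_f:V_f\to K(T|f)$.

\begin{Lemma}\label{univ}
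Let $D$ be a $\U$-diagram, $t:A\to D_0$ a functor, and
$\alpha_f:V_f\to K(D|f)$ chain maps. There is a unique morphism
$e=e(t,\alpha):T(X)\to D$ such that $e_0=t$ and
$\iota_f(v)\sim\alpha_f(v)$ along $e$ for all $f$ and all $v\in V_f$.
\end{Lemma}

\begin{proof}
Once $e_{i-1}$ is known, the conditions on $e_i$ read
$$
e_iI_j=F_{ij}e_{i-1},\qquad
e_i\circ\iota_{ij}(v)=\alpha_{ij}(v)\circ e_{i-1}.
$$
By the universal property of $T_i$, they have exactly one solution.
\end{proof}

In particular $T$ is a functor of the pair: a morphism $(t,\alpha):X\to
X'$ induces $T(t,\alpha)=e(t,\iota\alpha):T(X)\to T(X')$.

\subsubsection{Operations as cochains}
A \emph{natural bimodule} $M$ assigns an $A$-bimodule $M_X$ to each pair
$X=(A,V)$. To each morphism $(t,\alpha):X\to X'$ it assigns,
functorially, chain maps $M_X(x,y)\to M_{X'}(tx,ty)$ compatible with the
actions. A family of maps indexed by pairs is \emph{natural} if it
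commutes with the maps induced by morphisms of pairs. Let $\Coch(M)$ be
the complex of natural families of bimodule maps
$$
c_X:V^\otimes\otimes\BAR A\to M_X .
$$
Let $M^K_X$ be the bimodule defined by the globe $\partial T^K(X)$. An
element of $\Coch(M^K)$ is then a family of maps
$c_X:V^\otimes\to\Rhom(\partial T(X))$ such that $c_X(v)\sim
c_{X'}(\alpha v)$ along $T(t,\alpha)$, for every morphism of pairs.

\begin{Lemma}\label{yoneda}
The formula $c_X=\theta_{T(X)}\circ\iota$ defines an isomorphism of
complexes $\N_K(\U)\cong\Coch(M^K)$.
\end{Lemma}

\begin{proof}
Naturality of $\theta$ along the morphisms $T(t,\alpha)$ shows that $c$ is
natural. The map $\theta\mapsto c$ is a chain map because the $\iota_f$
are.

For a diagram $D$, consider the pair $X(D)=(D_0,(K(D|f))_f)$ and the
morphism $e^D=e(\Id,\id):T(X(D))\to D$. Naturality of $\theta$ along $e^D$
gives
\begin{equation}\label{inverse}
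\theta_D(v)=e^D_n\circ c_{X(D)}(v),
\end{equation}
so $c$ determines $\theta$.

Conversely, take any $c\in\Coch(M^K)$ and define $\theta$ by
(\ref{inverse}). Data $(t,\alpha)$ as in Lemma~\ref{univ} form a morphism
of pairs $X\to X(D)$, and $e(t,\alpha)=e^D\circ T(t,\alpha)$ by
uniqueness. Since $c_X(v)\sim c_{X(D)}(\alpha v)\sim\theta_D(\alpha v)$,
we get
\begin{equation}\label{rel}
c_X(v)\sim\theta_D(\alpha v)\quad\text{along }e(t,\alpha).
\end{equation}
For $D=T(X)$ and $(t,\alpha)=(\Id,\iota)$ the morphism $e(t,\alpha)$ is
the identity, so $c_X=\theta_{T(X)}\circ\iota$.

It remains to see that $\theta$ is natural. Given $u:D\to D'$, let
$V_f\subset K(D|f)\oplus K(D'|f)$ be the complex of related elements, with
projections $\alpha_f$ and $\alpha'_f$, and let $X=(D_0,V)$. By
uniqueness, $u\circ e(\Id,\alpha)=e(u_0,\alpha')$. Applying (\ref{rel})
twice, we obtain for $v\in V^\otimes$
$$
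u_n\circ\theta_D(\alpha v)
=u_n\circ e(\Id,\alpha)_n\circ c_X(v)
=e(u_0,\alpha')_n\circ c_X(v)
=\theta_{D'}(\alpha'v)\circ u_0 .
$$
For $v=\otimes_f(\phi_f,\phi'_f)$ this is the required relation.
\end{proof}

\subsubsection{Comparing the two universal diagrams}
From now on write $T=T^{\Rhom}(X)$ and $S=T^{\hom}(X)$. The maps $\iota_f$
of $S$ take values in $\hom(S|f)\subset\Rhom(S|f)$, so Lemma~\ref{univ}
gives a morphism
$$
q=e(\Id,\iota):T\to S .
$$
It is natural in $X$ by uniqueness, and $q_n$ induces a map of natural
bimodules $q:M^{\Rhom}\to M^{\hom}$. For $\theta\in\N_{\Rhom}(\U)$,
naturality along $q$ says that $\theta_S(\iota v)=q_n\circ\theta_T(\iota
v)$. Hence Lemma~\ref{yoneda} identifies $\rho$ with
\begin{equation}\label{qstar}
q_*:\Coch(M^{\Rhom})\to\Coch(M^{\hom}).
\end{equation}

Call a natural chain map $r$ a \emph{deformation retraction} if there are
a natural chain map $s$ and a natural homotopy $h$ with
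$$
rs=1,\qquad 1-sr=dh+hd .
$$
Here $s$ and $h$ need only be $k$-linear. This property is preserved by
tensoring with the complexes $V_f$. It is also preserved by composition:
for $r'r$, take $ss'$ and $h+sh'r$.

\begin{Lemma}\label{retract}
Each $q_i:T_i\to S_i$ is the identity on objects and a deformation
retraction on the complexes of arrows. In particular,
$q:M^{\Rhom}\to M^{\hom}$ is a deformation retraction.
\end{Lemma}

\begin{proof}
We use induction on $i$, starting from $q_0=\Id$. Put $B=T_{i-1}$. By
construction, $q_i$ equals $q_{i-1}$ on each copy of $B$, and it sends a
generator $v\otimes b\in V_{ij}\otimes\BAR B$ to $v\otimes q_{i-1}(\eps
b)$. On the complex (\ref{arrows}) it is therefore the identity of the
factors $V$, tensored with the composite
$$
(\BAR B)^{\otimes_B(l-j)}\xrightarrow{\ \eps\otimes_B1\ }
(\BAR B)^{\otimes_B(l-j-1)}\longrightarrow\cdots\longrightarrow
B\xrightarrow{\ q_{i-1}\ }S_{i-1}.
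$$
The last arrow is a deformation retraction by induction. So is each
$\eps\otimes_B1$: the maps $s$ and $h$ of (B2) are right $B$-linear and
commute with functors, so $s\otimes_B1$ and $h\otimes_B1$ are well defined
and natural.
\end{proof}

\subsubsection{Proof of Proposition \ref{key}}
By (B1), an element $c\in\Coch(M)$ is the same as a sequence of natural
$k$-linear maps of a common degree
$$
c^p:V^\otimes\otimes\bar A[1]^{\otimes p}\to M_X,\qquad p\ge0 .
$$
The differential is $d=d_0+d_1$, where $(d_0c)^p$ is the differential of
$c^p$ as a map between complexes, $(d_1c)^p$ depends only on $c^{p-1}$,
and $(d_1c)^0=0$. Any natural $k$-linear map of coefficients acts on such
sequences by composition with each $c^p$, whether or not it is a bimodule
map.

Let $s$ and $h$ be the maps provided for $q$ by Lemma~\ref{retract}. Then
$s$ induces a right inverse of (\ref{qstar}) as a graded map, so $\rho$ is
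surjective.

The kernel of (\ref{qstar}) is $\Coch(Z)$, where $Z=\ker q$. The natural
map $\eta=(1-sq)h$ sends $Z$ to $Z$ and satisfies $d\eta+\eta d=1$ there.
On $\Coch(Z)$ we thus have $d_0\eta+\eta d_0=1$, and
$$
d\eta+\eta d=1+\nu,\qquad \nu=d_1\eta+\eta d_1 .
$$
The operator $\nu$ raises $p$ by one, so the series $\sum_{r\ge0}(-\nu)^r$
is finite in each component and inverts $1+\nu$. Thus $1+\nu$ is an
automorphism of the complex $\Coch(Z)$ which is homotopic to zero, and
$\Coch(Z)$ is acyclic. This proves Proposition~\ref{key} and
Theorem~\ref{main}. \qed

\subsection{Remarks}\label{compare}

\subsubsection{}
The complexes $\O(\U)$ are small up to isomorphism. Indeed, every element
of $V^\otimes\otimes\bar A[1]^{\otimes p}$ comes from a pair of
cardinality at most $\max(|k|,\aleph_0)$, so an element of $\Coch(M)$ is
determined by its values on such pairs.

\subsubsection{}
Suppose that a 2-operad $\O'$ with a map to $\triv$ acts on $\Rhom$, for
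all dg-categories, by natural operations, and that properties 1) and 2)
hold. By (\ref{defO}), there is a unique map $\O'\to\O$ over $\triv$
compatible with the actions. If $\O'$ is contractible, this map is a
quasi-isomorphism. This applies to the operad of \cite{T}, whose
operations are natural because they are built by evaluating cochains,
applying functors and composing arrows.

\section{The Hochschild complex and Deligne's conjecture}

Let $\C$ consist of one dg-category $A$ and its identity functor. It has a
single globe, and Theorem~\ref{main} gives:

\begin{Proposition}
The Hochschild complex $\Rhom(\Id_A,\Id_A)$ is an algebra over the
contractible 2-operad $\O$.
\end{Proposition}

In \cite{T}, Deligne's conjecture is deduced from such an action by means
of Batanin's comparison of contractible 2-operads with the operad of
little disks; see \cite{Ba2}. That step is separate from
Theorem~\ref{main}, and we do not revisit it.

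\end{document}
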